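\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{result}{Result}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Jbb}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\Wh}{\mathcal W_h}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Vc}{\mathcal V}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
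\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Equivariant quantum ergodicity in the full range]{Equivariant quantum ergodicity for invariant Schr\"odinger operators in the full range of isotypic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act isometrically, with arbitrary orbit types, on a closed Riemannian manifold. We prove quantum ergodicity for invariant Schr\"odinger operators in every family of isotypic components whose highest weights $\lambda$ satisfy $h\lambda\to\mu$, assuming that the Hamiltonian flow reduced at $\mu$ is ergodic. The momentum $\mu$ is arbitrary, and the spectral windows may be as short as $h$. An example shows that the theorem fails on every shorter scale. For $\mu=0$, this extends a theorem of K\"uster and Ramacher from small ranges of the exponents to windows $h^\beta$ with $\beta\le1$ and growth rates $\vartheta<1$, removes the weights from its conclusion, and corrects it for non-invariant observables. We also obtain the equivariant Weyl law with a remainder that is sharp both in $h$ and in the representation.
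\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze1,CdV}, almost all eigenfunctions of the Laplacian equidistribute when the geodesic flow is ergodic. Helffer, Martinez and Robert \cite{HMR} proved a semiclassical version, valid in spectral windows of length comparable to $h$. A continuous symmetry produces conserved quantities. The natural hypothesis is then ergodicity of the flow that remains after fixing these quantities and dividing by the group.

K\"uster and Ramacher \cite{KR2} studied this situation at momentum zero, allowing orbits of different dimensions. Their windows have length $h^\beta$ with $\beta>0$, and their representations have highest weights of size at most about $h^{-\vartheta}$, where
\begin{equation}\label{eq:KRrange}
(2\kappa+4)\beta+(2\kappa+3)\vartheta<1
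\end{equation}
and $\kappa$ is the dimension of the principal orbits. The representations that occur at bounded energy have highest weights of size up to $h^{-1}$. In this paper we treat all of them, in windows of length $h$.

\subsection{Problem and setup}
Let $M$ be a closed connected Riemannian manifold of dimension $n$, on which a compact connected Lie group $G$ acts isometrically. Let $H$ be a principal isotropy group, and assume $\kappa:=\dim G/H<n$. For a real invariant potential $V\in C^\infty(M)$ put
\[
P=P(h)=-h^2\Delta+V,\qquad p(x,\xi)=|\xi|^2+V(x),\qquad h\in(0,1].
\]
We write $H_p$ for the Hamiltonian vector field of $p$ and $\varphi_t$ for its flow.

The group acts on $L^2(M)$ by $L_gu(x)=u(g^{-1}x)$. For $\chi\in\widehat G$, let $(\pi_\chi,\Vc_\chi)$ be a representation with character $\chi$, and set $d_\chi=\dim\Vc_\chi$ and $m_\chi=\dim\Vc_\chi^H$. Its highest weight $\lambda_\chi$ lies in a fixed closed Weyl chamber $\mathfrak t^*_+\subset\g^*$; it is normalized so that $X\in\mathfrak t$ acts on highest weight vectors by $i\lambda_\chi(X)$. The projection onto the isotypic component $L^2_\chi(M)$ is $T_\chi=d_\chi\int_G\overline{\chi(g)}L_g\,dg$. It vanishes unless $\chi$ belongs to $\widehat G'=\{\chi:m_\chi>0\}$. We fix any orthonormal basis of eigenfunctions $u_j=u_j(h)\in L^2_{\chi_j}(M)$ of $P$, with eigenvalues $E_j=E_j(h)$.

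The momentum map is $\Jbb(x,\xi)(X)=-\xi(\widetilde X_x)$, where $\widetilde X$ is the vector field generated by $X\in\g$. With this sign, $\Jbb(\cdot)(X)$ is the symbol of $\frac hi\,dL(X)$. For $\mu\in\mathfrak t_+^*$ with coadjoint orbit $\Oc_\mu$, and for $c\in\R$, put
\[
\Omega_\mu=\Jbb^{-1}(\Oc_\mu),\qquad\Sigma_{\mu,c}=\Omega_\mu\cap p^{-1}(c).
\]

\begin{definition}
A family of non-empty finite sets $\Wh\subset\widehat G'$ \emph{has momentum $\mu$} if $\max_{\chi\in\Wh}|h\lambda_\chi-\mu|\to0$ as $h\to0$. An energy $c$ is \emph{$\mu$-regular} if $\Sigma_{\mu,c}\ne\emptyset$ and $H_p$ is not tangent to the $G$-orbit at any point of $\Sigma_{\mu,c}$.
\end{definition}

An energy in the range of $p$ is $0$-regular exactly when it is a regular value of $p$. Indeed, at $(x,\xi)\in\Omega_0$ the projection of $H_p$ to $M$ is dual to $2\xi$, hence normal to the orbit. If $\xi=0$, then $H_p=-dV$ is vertical, while the orbit lies in the zero section.

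We shall see in Lemma \ref{lem:strata} and Corollary \ref{cor:liouville} that $\Omega_\mu/G$ has a connected, open and dense symplectic stratum. If $c$ is $\mu$-regular, the level set $\widetilde\Sigma_{\mu,c}$ of $p$ in this stratum is a smooth hypersurface of finite Liouville measure. The flow induced on it by $\varphi_t$ is called the \emph{reduced flow}. We denote by $\omega_{\mu,c}$ the $G$-invariant probability measure on $\Sigma_{\mu,c}$ that projects to the normalized Liouville measure. For $\mu=0$ these are the objects of \cite{KR2}. The problem is to decide whether $\omega_{\mu,c}$ describes almost all eigenfunctions with $E_j$ near $c$ and $h\lambda_{\chi_j}$ near $\mu$.

\subsection{Results}
Let $\Psi^0$ be the space of semiclassical pseudodifferential operators of order zero whose principal symbol does not depend on $h$. The principal symbol of $A$ is denoted by $a$. In all limits, $h$ may be restricted to a sequence tending to zero.

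\begin{result}[{\bf Equivariant quantum ergodicity}, Theorem \ref{thm:QE}]\label{res:1}
Let $c$ be $\mu$-regular, and let the reduced flow on $\widetilde\Sigma_{\mu,c}$ be ergodic. Let $\{\Wh\}$ have momentum $\mu$, and let $I_h$ be intervals whose endpoints tend to $c$, with $\liminf_{h\to0}|I_h|/h>0$. Put
\[
J^\chi(h)=\{j:E_j\in I_h,\ \chi_j=\chi\}.
\]
Then there are subsets $\Lambda^\chi(h)\subset J^\chi(h)$ with $\#\Lambda^\chi(h)\ge(1-o(1))\,\#J^\chi(h)$, uniformly in $\chi\in\Wh$, such that for every $A\in\Psi^0$
\begin{equation}\label{eq:main}
\int_G\langle AL_gu_j,L_gu_j\rangle\,dg\longrightarrow\int a\,d\omega_{\mu,c}\qquad(h\to0),
\end{equation}
uniformly in $\chi\in\Wh$ and $j\in\Lambda^\chi(h)$. The left-hand side can be replaced by $\langle Au_j,u_j\rangle$ in each of the following cases:
\begin{enumerate}
\item[(a)] the symbol $a$ is $G$-invariant;
\item[(b)] $d_\chi=1$ for all $\chi\in\Wh$, as is the case when $G$ is a torus;
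\item[(c)] the unreduced flow $\varphi_t$ is ergodic with respect to $\omega_{\mu,c}$.
\end{enumerate}
\end{result}

If $u_j$ lies in an irreducible submodule, the left-hand side of \eqref{eq:main} is the normalized trace of $A$ on that submodule. The average over $G$ cannot be omitted in general, see Section \ref{sec:nonabelian}. Since the Casimir operator is dominated by $-\Delta$, the weights $h\lambda_{\chi_j}$ are bounded whenever the $E_j$ are. Thus every sequence of representations occurring at bounded energy has a subsequence with a momentum, and no range of highest weights is left out.

The proof rests on a Weyl law in windows of length $h$ (Theorem \ref{thm:window}). The same method gives the following bound for the counting function. Here $\langle\lambda\rangle=1+|\lambda|$, and $\nu_0$ is the invariant lift of the Liouville measure of the principal stratum of $\Omega_0/G$.

\begin{result}[{\bf Sharp equivariant Weyl law}, Theorem \ref{thm:count}]\label{res:2}
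Let $c$ be a regular value of $p$. There is $C>0$ such that, for all $h\in(0,1]$ and all $\chi\in\widehat G'$,
\[
\Big|\#\{j:E_j\le c,\ \chi_j=\chi\}-\frac{d_\chi m_\chi}{(2\pi h)^{n-\kappa}}\,\nu_0(\{p\le c\})\Big|\le C\,d_\chi m_\chi\,\langle\lambda_\chi\rangle\,h^{1-(n-\kappa)}.
\]
\end{result}

On the round $2$-sphere this remainder is attained, both in $h$ and in $\lambda_\chi$. Finally, the condition on the windows in Result \ref{res:1} cannot be weakened.

\begin{result}[{\bf Optimality of the windows}, Theorem \ref{thm:sharp}]\label{res:3}
There are $M$, a torus $G$, a momentum $\mu$ and a $\mu$-regular energy $c$ with ergodic reduced flow, such that Result \ref{res:1} fails for the windows $[c,c+\ell(h)]$ whenever $0<\ell(h)=o(h)$.
\end{result}

\subsection{Previously known results}
The closest result is \cite[Result 1]{KR2}. It concerns the windows $[c,c+h^\beta]$ and character families of growth rate $\vartheta$, subject to \eqref{eq:KRrange}. Its conclusion is that $\langle Au_j,u_j\rangle-\int a\,d\omega_{0,c}$, divided by $\sqrt{d_{\chi_j}m_{\chi_j}}$, tends to zero along a set of density one. Because of this weight it carries no information when $d_\chi\to\infty$. For non-invariant symbols and $d_\chi>1$ it needs the correction explained in Section \ref{sec:nonabelian}.

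Every family of growth rate $\vartheta<1$ in the sense of \cite[Definition 1.1]{KR2} has momentum zero. To see this, apply that definition to the $k$-th power of the Casimir operator. With $\Lambda=\max_{\Wh}|\lambda_\chi|$ one gets $\Lambda^{2k}\le C_k(1+\Lambda)^{\dim\mathfrak t}h^{-2k\vartheta}$, and $k$ is arbitrary. So Result \ref{res:1} replaces \eqref{eq:KRrange} by the independent conditions $\beta\le1$ and $\vartheta<1$, has no weight, holds in each isotypic component separately, and extends to $\mu\ne0$.

For free actions, quantum ergodicity along rays of representations goes back to Schrader and Taylor \cite{ST} and to Zelditch \cite{Ze2}. Ceki\'c and Lefeuvre \cite{CeL} treat horizontal Laplacians on principal bundles for large weights, and Kordyukov \cite{Ko} treats orbifolds. None of these settings has singular orbits.

The leading term of the equivariant Weyl law is due to Donnelly \cite{Do} and to Br\"uning and Heintze \cite{BH}. For remainder estimates see \cite{Br,EH,KR1,Ra,Ra2}. Those known to us for general actions lose at least a logarithm. In particular, Ramacher \cite{Ra} obtains, for general invariant elliptic operators and by resolution of singularities, a remainder $O_\chi(h^{1-(n-\kappa)}|\log h|^N)$, where $N$ depends on the orbit types. For the Laplacian, Result \ref{res:2} removes the logarithm and gives the optimal dependence on $\chi$.

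\subsection{Comments and outlook}
We do not resolve singularities. Instead, the proof has three parts.

First, the normalized spherical functions are bounded by $1$. Together with two estimates on the geometry of orbits, this bounds all normalized equivariant traces uniformly in $\chi$, and reduces their limits to dominated convergence, in the spirit of \cite{BH,Do}.

Second, we compute the limit of the spherical functions when $h\lambda_\chi\to\mu$. Such formulas are due to Clerc \cite{Cl} for symmetric spaces, and are related to the work of Heckman \cite{He} and to the asymptotics of invariant Bergman kernels along rays of weights; see \cite{MZ} for regular quotients and \cite{Ga} for singular ones. We need arbitrary sequences of weights and singular quotients.

Third, we pass to windows of length $h$ by repeated commutation with invariant operators. This is an equivariant form of Ivrii's argument that the wave trace has a normal singularity at time zero \cite{Iv}. The treatment of longer times follows the idea of Duistermaat and Guillemin \cite{DG}, and the final ergodic argument is the classical one.

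The example in Result \ref{res:3} has $\mu\ne0$. We do not know whether shorter windows are possible at $\mu=0$. Also, as in the classical theorem, ergodicity alone gives us no rate of convergence in \eqref{eq:main}.

\section{Background}

\subsection{Semiclassical calculus}
We use the standard calculus as in \cite{Zw} and \cite[Appendix E]{DZ}: composition, elliptic parametrices, functions of $P$, Egorov's theorem for bounded times, and semiclassical measures. Its estimates are uniform on bounded families of operators. Let $\Psi^c\subset\Psi^0$ consist of the compactly microlocalized operators, and write $\WF$ for the semiclassical wavefront set. For operators, $O(h^\infty)$ is meant in trace norm. The kernel of a compactly microlocalized operator satisfies
\begin{equation}\label{eq:kernel}
|K_A(y,x)|\le C_Nh^{-n}\langle\dist(x,y)/h\rangle^{-N}\qquad\text{for all }N.
\end{equation}
Fix a cutoff $\psi$ equal to $1$ near $0$ and supported below the injectivity radius. For $a\in C_c^\infty(T^*M)$, let $\Op(a)$ be the operator with kernel
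\[
K(\exp_xv,x)=h^{-n}\psi(|v|)\,\check a_x(v/h),\qquad\check a_x(v)=(2\pi)^{-n}\int_{T_x^*M}e^{i\xi(v)}a(x,\xi)\,d\xi.
\]
If $a$ is invariant, $\Op(a)$ commutes with $G$. It is microlocally the identity on open sets where $a=1$. For $A\in\Psi^c$, the operator $h^{-1}(A-\Op(a))$ is compactly microlocalized.

\subsection{Symplectic reduction}
We recall the following from Sjamaar and Lerman \cite{SL}. Let a compact group act on a symplectic manifold with an equivariant momentum map. The points of one isotropy type in the preimage of a coadjoint orbit form a manifold, whose quotient is symplectic. Poisson brackets and Hamiltonian flows of invariant functions descend to these strata. If the manifold is compact and connected, a non-empty reduced space has a connected, open and dense stratum.

We shall also use an elementary fact:
\begin{equation}\label{eq:unique}
\parbox{0.85\linewidth}{A Radon measure on a connected symplectic manifold that annihilates all Poisson brackets of test functions is a multiple of the Liouville measure.}
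\end{equation}
Indeed, taking one of the functions locally equal to a Darboux coordinate shows that all partial derivatives of the measure vanish.

The group $H$ acts on $\Oc_\mu$, and the zero set of its momentum map is $Z=\Oc_\mu\cap\mathfrak h^\perp$. If $Z\ne\emptyset$, let $Z_\reg\subset Z$ be the preimage of the open stratum, and $(R)$ its isotropy type. Let $\gamma_\mu$ be the $H$-invariant probability measure on $Z_\reg$ that projects to the normalized Liouville measure. (That the latter is finite also follows from the proof of Theorem \ref{thm:spherical}.)

Let $M_\reg$ be the union of the principal orbits. For $x\in M_\reg$, define $Z_x$ and $\gamma_{\mu,x}$ in the same way, with $G_x$ in place of $H$. Split $T^*_xM=N_x^*\oplus T_x^*(Gx)$ orthogonally. The map $\Jbb$ vanishes on $N_x^*$ and identifies $T_x^*(Gx)$ with the annihilator of $\g_x$; we write its inverse as $\eta\mapsto\eta_x$. Define a $G$-invariant measure $\nu_\mu$ on $\Omega_\mu$ by
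\begin{equation}\label{eq:nu}
\int a\,d\nu_\mu=\int_{M_\reg}\int_{Z_x}\int_{N_x^*}a(x,\xi+\eta_x)\,d\xi\,d\gamma_{\mu,x}(\eta)\,\frac{dM(x)}{\vol(Gx)}.
\end{equation}
For $\mu=0$ it projects to the Liouville measure of $T^*(M_\reg/G)$.

\begin{lem}\label{lem:strata}
If $\Omega_\mu\ne\emptyset$, then $Z\ne\emptyset$, and the points of type $(R)$ form an open dense subset $\Omega_{\mu,\reg}$ of $\Omega_\mu$ with connected quotient. The measure $\nu_\mu$ is carried by $\Omega_{\mu,\reg}$, and its support is $\Omega_\mu$.
\end{lem}

\begin{proof}
We first show that the part of $\Omega_\mu$ over $M_\reg$ is dense. A tube around any orbit has the form $G\times_KN$, with $K=G_x$ and $N$ the slice representation. A covector at $[e,v]$ is a pair $(\eta,\zeta)\in\g^*\times N^*$ with $\eta(X)=\zeta(Xv)$ for all $X\in\mathfrak k$, and its momentum is $-\eta$. At $v=0$, we may perturb $\zeta$ so that the dual vector $\zeta^\sharp$ lies on a principal $K$-orbit. Since $\zeta(X\zeta^\sharp)=0$, the same pair defines a covector at $[e,t\zeta^\sharp]\in M_\reg$ for small $t>0$, with the same momentum.

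It follows that the points $(x,\xi+\eta_x)$ with $x\in M_\reg$ and $\eta\in Z_{x,\reg}$ are dense in $\Omega_\mu$. They have type $(R)$, because $G_x$ acts trivially on $N_x^*$. Their quotient fibers over the connected manifold $M_\reg/G$ with connected fiber $\R^{n-\kappa}\times Z_\reg/H$. By density and the slice theorem, every isotropy group in $\Omega_\mu$ contains a conjugate of $R$, so $\Omega_{\mu,\reg}$ is open. The statements on $\nu_\mu$ follow from \eqref{eq:nu}.
\end{proof}

\subsection{Uniform geometry of principal orbits}
Fix a bi-invariant Riemannian metric on $G$. For $x\in M_\reg$ put
\[
r(x)=\min\Big\{1,\ \inf_{g\notin G_x}\frac{\dist(gx,x)}{\dist(g,G_x)}\Big\}.
\]
This function is positive, invariant and upper semicontinuous.

\begin{lem}\label{lem:geom}
There is $C>0$ such that, for all $x\in M_\reg$ and $t>0$,
\[
\mathrm{(i)}\quad\vol\big(Gx\cap B(x,t)\big)\le Ct^\kappa,\qquad\qquad\mathrm{(ii)}\quad\int_{\{r\le t\}}\frac{dM(y)}{\vol(Gy)}\le Ct.
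\]
In particular, $dM/\vol(Gx)$ is a finite measure.
\end{lem}

\begin{proof}
We use induction on $n$. For this purpose we allow $G$ to be any closed subgroup of the given group, with the restricted distance, and $M$ to be any closed manifold with $M/G$ connected; $\kappa=n$ is permitted. The case $n=0$ is trivial.

By compactness it suffices to treat a small tube around an orbit $Gx_0$. Let $K=G_{x_0}$, let $\mathfrak m$ be the orthogonal complement of $\mathfrak k$ in $\g$, and write the normal space at $x_0$ as $F\oplus W$, where $F$ is the space of $K$-fixed vectors. Then
\[
\mathfrak m\times F\times W\ni(X,y,w)\longmapsto\exp(X)\exp_{x_0}(y+w)
\]
is a bi-Lipschitz chart near $x_0$, and finitely many of its translates cover the tube. By invariance we need only consider $x=\exp_{x_0}(y+w)$. We have $G_x=K_w$, and in the chart $Gx$ consists of the points $(X,y,kw)$ with $k\in K$. Hence $\vol(Gx)\asymp\vol(Kw)$. If $gx$ lies in the chart, then $g=\exp(X)k$ and
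\begin{equation}\label{eq:chart}
\dist(gx,x)\asymp|X|+|kw-w|,\qquad\dist(g,G_x)\le|X|+\dist(k,K_w).
\end{equation}
Otherwise $\dist(gx,x)$ is bounded below.

If $W=0$, both $r$ and $\vol(Gx)$ are bounded below on the tube, and the claims are clear. Otherwise let $S$ be the unit sphere of $W$. The quotient $S/K$ is connected, also when $\dim W=1$, so the induction hypothesis applies to $S$. The principal points are those with $w=s\theta$, where $s>0$ and $\theta\in S_\reg$. Put $\kappa'=\dim K\theta=\kappa-\dim\mathfrak m$.

By scaling, (i) for $S$ gives $\vol(Kw\cap B(w,t))\le Ct^{\kappa'}$. This proves (i) for small $t$. For the remaining $t$, use that $\vol(Gx)$ is bounded.

By \eqref{eq:chart}, $r(x)\ge C^{-1}s\,r_S(\theta)$, where $r_S$ is the function $r$ of $S$. So the contribution of the tube to (ii) is at most
\[
C\int_0^1s^{\dim S-\kappa'}\int_{\{r_S\le Ct/s\}}\frac{d\theta}{\vol(K\theta)}\,ds.
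\]
If $\dim S>\kappa'$, the inner integral is $O(t/s)$, and the total is $O(t)$. If $\dim S=\kappa'$, then $K$ is transitive on $S$ and $r_S$ is a positive constant. The inner integral is then bounded and vanishes unless $s=O(t)$, which again gives $O(t)$.
\end{proof}

\section{Spherical functions of large highest weight}

In this section we index representations by their highest weights. We write $\Pi_H$ for the orthogonal projection onto the $H$-fixed vectors, and $g\cdot\eta$ for the coadjoint action.

\begin{thm}[{\bf Limits of spherical functions}]\label{thm:spherical}
Let $\lambda=\lambda(h)$ be dominant weights with $m_\lambda>0$ and $h\lambda\to\mu$. Then $Z\ne\emptyset$, and locally uniformly in $X\in\g$,
\[
\frac1{m_\lambda}\tr\big(\pi_\lambda(\exp hX)\,\Pi_H\big)\longrightarrow\int_Ze^{i\eta(X)}\,d\gamma_\mu(\eta).
\]
Conversely, such weights exist whenever $Z\ne\emptyset$.
\end{thm}

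The main difficulty is to show that no mass is carried by $Z\setminus Z_\reg$. For $\mu=0$ the theorem is trivial, because $\|d\pi_\lambda(X)\|\le|\lambda||X|$.

Let $v_\lambda$ be a unit highest weight vector, and let $\Hc_\lambda$ be the space of functions $g\mapsto\langle\pi_\lambda(g)v_\lambda,v\rangle$ on $G$, where $v\in\Vc_\lambda$. As $v_\lambda\otimes v_{\lambda'}$ generates a copy of $\Vc_{\lambda+\lambda'}$, the products of elements of $\Hc_\lambda$ and $\Hc_{\lambda'}$ span $\Hc_{\lambda+\lambda'}$. Thus $\bigoplus\Hc_\lambda$ is a finitely generated algebra. It has no zero divisors, since it consists of analytic functions on the connected group $G$.

Let $\Ac_\lambda\subset\Hc_\lambda$ be the subspace of left $H$-invariant functions, so that $\dim\Ac_\lambda=m_\lambda$. By Hilbert's finiteness theorem, $\Ac=\bigoplus\Ac_\lambda$ is finitely generated as well. For non-dominant $\lambda$ we set $\Ac_\lambda=0$ and $m_\lambda=0$. If $\{s_i\}$ is an $L^2(G)$-orthonormal basis of $\Ac_\lambda$, then
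\[
d\sigma_\lambda=\frac1{m_\lambda}\sum_i|s_i(g)|^2\,dg=\frac{d_\lambda}{m_\lambda}\,|\Pi_H\pi_\lambda(g)v_\lambda|^2\,dg
\]
is a left $H$-invariant probability measure on $G$.

\subsection{Coherent states}
Let $\Pi_g$ be the projection onto the line through $\pi_\lambda(g)v_\lambda$, and put $S_f=d_\lambda\int_Gf(g)\Pi_g\,dg$. Then $S_1=\mathrm{Id}$, $\|S_f\|\le\sup|f|$, and $\tr(S_f\Pi_H)=m_\lambda\int f\,d\sigma_\lambda$. For a polynomial $q$ on $\g^*$, let $\widehat q$ be the operator obtained by symmetrizing $q$ and substituting $\widehat X=\frac hi\,d\pi_\lambda(X)$ for $X\in\g$. The following is a version of the coherent state calculus of \cite{Si}.

\begin{lem}\label{lem:toeplitz}
Let $q_\lambda(g)=q(g\cdot h\lambda)$. Then $\|\widehat q-S_{q_\lambda}\|=O(h)$, uniformly for bounded $h\lambda$.
\end{lem}

\begin{proof}
Split $\mathrm{Ad}_{g^{-1}}X=Y_0+Y_++Y_-$ into its Cartan, raising and lowering parts. We have $d\pi_\lambda(Y_0)\Pi_e=i(g\cdot\lambda)(X)\Pi_e$ and $d\pi_\lambda(Y_+)\Pi_e=0$. Also $\Pi_ed\pi_\lambda(Y_-)=0$, so that $d\pi_\lambda(Y_-)\Pi_e=[d\pi_\lambda(Y_-),\Pi_e]$. Conjugated by $\pi_\lambda(g)$, this commutator is the derivative of $g\mapsto\Pi_g$ along the left-invariant field $Y_-$. Integration by parts on $G$ gives
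\[
\widehat XS_f=S_{X_\lambda f}+hS_{D_Xf},\qquad X_\lambda(g)=(g\cdot h\lambda)(X),
\]
where $D_X$ is a first order differential operator independent of $\lambda$ and $h$. Now iterate, starting from $f=1$.
\end{proof}

\subsection{Zero sets carry no mass}
Let $L\subset\mathfrak t^*$ be the smallest subspace that contains $\mu$ and is spanned by integral weights. A rational linear form that vanishes at $\mu$ vanishes on $L$.

\begin{lem}\label{lem:zero}
Let $\lambda$ be as in Theorem \ref{thm:spherical}, and let $0\ne s\in\Ac_{\lambda_0}$ with $\lambda_0\in L$. Then $\{s=0\}$ is a null set for every weak limit of the measures $\sigma_\lambda$.
\end{lem}

\begin{proof}
We first show that, after replacing $s$ by a power, there are $C,\eps_0>0$ such that for small $h$
\begin{equation}\label{eq:mult}
m_{\lambda-j\lambda_0}\ge(1-Chj)\,m_\lambda\qquad(0\le j\le\eps_0/h).
\end{equation}
Write $\Ac$ as a quotient of $\C[z_1,\dots,z_N]$ by a homogeneous ideal, where $z_i$ has weight $\delta_i$. The monomials outside an initial ideal form a basis of $\Ac$. They are a finite disjoint union of sets of the form $z^\alpha\cdot\{\text{monomials in }z_i,\ i\in I\}$. Therefore $m_\lambda$ is a finite sum of terms $\wp_I(\lambda-\delta)$, with fixed weights $\delta$ and
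\[
\wp_I(\lambda)=\#\Big\{k\in\Z_{\ge0}^I:\sum_{i\in I}k_i\delta_i=\lambda\Big\}.
\]
Since $m_\lambda$ is finite, the $\delta_i$ with $i\in I$ lie in an open half-space. Such a vector partition function is a quasi-polynomial of degree at most $N$ on each closed chamber of the cone spanned by the $\delta_i$, and vanishes outside this cone \cite[Theorem 0.1]{SV}. So there are an integer $D\ge1$ and finitely many rational linear forms $l$ with the following property. Each $\wp_I$ is a polynomial on every set of weights obtained by prescribing the class modulo $D$ and the signs $+,0,-$ of the forms $l$.

Replace $s$ by $s^D$, so that $\lambda_0$ is divisible by $D$. If $l(\mu)=0$, then $l(\lambda-\delta-j\lambda_0)$ does not depend on $j$. If $l(\mu)\ne0$, it has the sign of $l(\mu)$ for $0\le j\le\eps_0/h$, provided that $\eps_0$ and $h$ are small. Hence $m_{\lambda-j\lambda_0}=Q(j)$ for these $j$, with a polynomial $Q$ of degree at most $N$. Multiplication by $s^j$ is injective, so $0\le Q(j)\le Q(0)$ at these integers. Lagrange interpolation at $N+1$ of them, with mutual distances comparable to $1/h$, gives $|Q'|\le ChQ(0)$ on $[0,\eps_0/h]$. This proves \eqref{eq:mult}.

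Next, for every non-empty open $B\subset G$ there is $C_B$ such that
\begin{equation}\label{eq:remez}
\sup_G|f|\le C_B^{\langle\lambda'\rangle}\sup_B|f|\qquad\text{for all }\lambda'\text{ and }f\in\Hc_{\lambda'}.
\end{equation}
To see this, take $g_0\in B$, and choose $X_1,\dots,X_k$ with $\exp(2\pi X_i)=e$ such that the products $g_0\exp(t_1X_1)\cdots\exp(t_kX_k)$ cover $G$. As a function of each $t_i$, $f$ is a trigonometric polynomial of degree $O(|\lambda'|)$. The supremum of a trigonometric polynomial of degree $d$ is at most $C^d$ times its supremum on a fixed interval. Applying this in each variable gives \eqref{eq:remez}.

Fix $B$ on which $|s|$ is bounded below. Let $0<\eps\le\eps_0$ and $j=\lfloor\eps/h\rfloor$. If $F=s^jf\in s^j\Ac_{\lambda-j\lambda_0}$ has $L^2$-norm one, then $\sup|F|\le\sqrt{d_\lambda}=O(h^{-\dim G})$. By \eqref{eq:remez}, $\sup|f|\le C^{1/h}$. Hence $|F|\le t^jC^{1/h}$ on $\{|s|<t\}$. For a sufficiently small $t=t(\eps)>0$, this tends to zero with $h$, uniformly in $F$.

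Choose the orthonormal basis $\{s_i\}$ so that it extends a basis of $s^j\Ac_{\lambda-j\lambda_0}$. By \eqref{eq:mult}, at most $C\eps m_\lambda$ basis vectors lie outside this subspace. Thus $\sigma_\lambda(\{|s|<t\})\le C\eps+o(1)$. The set $\{|s|<t\}$ is open and $\eps$ is arbitrary, so the lemma follows.
\end{proof}

\subsection{Invariants vanishing on the singular strata}
We use Sjamaar's holomorphic slice theorem \cite[Section 1]{Sj} in the following form. Let a compact, possibly disconnected, group $H$ act holomorphically and in a Hamiltonian way on a compact K\"ahler manifold. Let $\eta_0$ be a zero of the momentum map, with isotropy group $R$. Then $\eta_0$ has an $H^\C$-invariant open neighborhood of the form $H^\C\times_{R^\C}S$.

\begin{lem}\label{lem:section}
Suppose that $Z\ne\emptyset$. For all large integers $N$ there are a weight $\lambda^{(N)}=N\mu+O(1)$ in $L$ and a non-zero $s_N\in\Ac_{\lambda^{(N)}}$ such that $s_N(g)=0$ whenever $g\cdot\mu\in Z\setminus Z_\reg$.
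\end{lem}

\begin{proof}
We may assume $\mu\ne0$. Coroots are rational, so the elements of $L$ near $\mu$ are dominant and have stabilizer $G_\mu$. We can therefore choose a basis $\lambda_1,\dots,\lambda_l$ of $L$, consisting of dominant weights with stabilizer $G_\mu$, such that $\mu=\sum a_i\lambda_i$ with $a_i>0$. By minimality of $L$, the $a_i$ are linearly independent over $\mathbb Q$.

Fix $\eta_0=g_0\cdot\mu\in Z_\reg$, with isotropy group $R\subset H$, and put $w_i=\pi_{\lambda_i}(g_0)v_{\lambda_i}$. The group $R$ acts on $w_i$ by a character $\theta_i$, and $\sum a_i\,d\theta_i=\sqrt{-1}\,\eta_0|_{\mathfrak r}=0$. The elements $X\in\mathfrak r$ with $\exp X=e$ span $\mathfrak r$, and on them $d\theta_i$ takes values in $2\pi\sqrt{-1}\,\Z$. Rational independence gives $d\theta_i=0$. After replacing the $\lambda_i$ by multiples, all $\theta_i$ are trivial.

The map $g\cdot\mu\mapsto[\pi_{\lambda_1}(g)v_{\lambda_1}]$ embeds $\Oc_\mu$ as a projective variety, on which the symplectic form of $\Oc_\mu$ is K\"ahler up to sign. Let $R'$ run through representatives of the finitely many isotropy types of $Z\setminus Z_\reg$. Let $Y$ be the closure of the union of the sets $H^\C\cdot\Oc_\mu^{R'}$, where $\Oc_\mu^{R'}$ is the fixed point set. These sets are constructible, so $Y$ is an $H$-invariant subvariety. It contains $Z\setminus Z_\reg$.

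We claim that $\eta_0\notin Y$. By the slice theorem, a compact subgroup of $H^\C$ that fixes a point of a certain invariant neighborhood of $\eta_0$ is conjugate into $R^\C$, and hence into $R$. This is impossible for $R'$, which properly contains a conjugate of $R$. The claim follows. So there is a homogeneous polynomial $F$ on $\Vc_{\lambda_1}$ that vanishes on $Y$ and has $F(w_1)=1$. With $n_i=\lfloor Na_i\rfloor$, set
\[
s_N(g)=\int_HF\big(\pi_{\lambda_1}(kg)v_{\lambda_1}\big)\prod_i\big\langle\pi_{\lambda_i}(kg)v_{\lambda_i},w_i\big\rangle^{n_i}\,dk.
\]
This function lies in $\Ac_{\lambda^{(N)}}$ with $\lambda^{(N)}=(\deg F)\lambda_1+\sum n_i\lambda_i$, and it vanishes when $g\cdot\mu\in Y$.

It remains to show that $s_N(g_0)\ne0$. For $g=g_0$ the integrand is a function on $H/R$. The coefficients $c_i(k)=\langle\pi_{\lambda_i}(k)w_i,w_i\rangle$ have modulus less than $1$ for $k\notin R$. For small $X$ in the orthogonal complement of $\mathfrak r$ in $\mathfrak h$,
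\[
\log c_i(\exp X)=\sqrt{-1}\,(g_0\cdot\lambda_i)(X)-Q_i(X)+O(|X|^3).
\]
Here $2Q_i(X)$ is the squared distance from $d\pi_{\lambda_i}(X)w_i$ to the line $\C w_i$, so $Q_i$ is positive definite. Since $\eta_0|_{\mathfrak h}=0$, we have $\sum n_i(g_0\cdot\lambda_i)(X)=O(|X|)$ uniformly in $N$. Substitute $X/\sqrt N$ for $X$. By dominated convergence, $N^{\dim(H/R)/2}s_N(g_0)$ tends to a positive multiple of $\int e^{-\sum a_iQ_i(X)}\,dX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
Pass to a subsequence along which $\sigma_\lambda$ converges weakly, and let $\gamma$ be the image of the limit under $g\mapsto g\cdot\mu$. It is an $H$-invariant probability measure on $\Oc_\mu$. By Lemma \ref{lem:toeplitz},
\begin{equation}\label{eq:moments}
m_\lambda^{-1}\tr(\widehat q\,\Pi_H)\longrightarrow\int q\,d\gamma\qquad\text{for every polynomial }q.
\end{equation}
Taking $q=X^2$ with $X\in\mathfrak h$ shows that $\gamma$ is supported on $Z$. In particular $Z\ne\emptyset$. By Lemmas \ref{lem:zero} and \ref{lem:section}, $\gamma$ is carried by $Z_\reg$.

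If $q,q'$ are $H$-invariant polynomials, then $\tr([\widehat q,\widehat q']\Pi_H)=0$, while $\frac ih[\widehat q,\widehat q']=\widehat{\{q,q'\}}+O(h)$. Thus $\int\{q,q'\}\,d\gamma=0$. By approximation in $C^1$ and averaging, this holds for all smooth $H$-invariant functions on $\Oc_\mu$. Every test function on $Z_\reg/H$ is induced by such a function. So \eqref{eq:unique} gives $\gamma=\gamma_\mu$, and \eqref{eq:moments} holds without passing to a subsequence. Since $\|\widehat X\|\le C|X|$, we may sum the exponential series. For the converse, take $\lambda=\lambda^{(N)}$ with $N=\lfloor1/h\rfloor$ in Lemma \ref{lem:section}.
\end{proof}

\section{Equivariant Weyl laws}

For $\chi\in\widehat G'$ we consider the normalized trace
\[
\tau(A)=\tau_\chi(A)=\frac{(2\pi h)^{n-\kappa}}{d_\chi m_\chi}\,\tr(T_\chi A).
\]
Note that $\tau(BA)=\tau(AB)$ if $B$ commutes with $G$. We also put $\tau^+=\frac12(\tau_\chi+\tau_{\bar\chi})$.

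\subsection{Traces of pseudodifferential operators}

\begin{prop}\label{prop:trace}
\begin{enumerate}
\item[(i)] If $A$ satisfies \eqref{eq:kernel}, then $\tau(A)$ is bounded uniformly in $h$ and $\chi$.
\item[(ii)] If $A\in\Psi^c$ and $h\lambda_\chi\to\mu$, then $\tau(A)\to\int a\,d\nu_\mu$.
\item[(iii)] If $A\in\Psi^c$, then $\tau^+(A)=\int a\,d\nu_0+O(h\langle\lambda_\chi\rangle)$ uniformly in $h$ and $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\tr(T_\chi A)=d_\chi\int_M\int_G\chi(g)K_A(gx,x)\,dg\,dM$. Averaging over $gG_x$ gives
\[
\tau(A)=\int_{M_\reg}F(x)\,\frac{dM(x)}{\vol(Gx)},\qquad F(x)=(2\pi h)^{n-\kappa}\int_{Gx}\phi_x(y)K_A(y,x)\,dy,
\]
where $\phi_x(gx)=m_\chi^{-1}\tr(\pi_\chi(g)\Pi_{G_x})$. Since $|\phi_x|\le1$, Lemma \ref{lem:geom}(i) and \eqref{eq:kernel} show that $F$ is bounded uniformly in $x,h,\chi$. The measure is finite, so (i) follows. For the other two claims we may now assume $A=\Op(a)$.

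Fix $x\in M_\reg$ and write $r=r(x)$. For $w\in T_x(Gx)$, let $X(w)\in\g$ be the element orthogonal to $\g_x$ whose vector field equals $w$ at $x$. By the definition of $r$, $|X(w)|\le|w|/r$. Integrating the derivative of $s\mapsto\exp_x^{-1}(\exp(sX)x)$ gives
\[
\exp_x^{-1}(\exp(X)x)=B(x,X)\widetilde X_x,\qquad B(x,0)=\mathrm{Id},
\]
where $B(x,X)\in\operatorname{End}(T_xM)$ is smooth for \emph{all} $x\in M$ and small $X$. Put $v(w)=B(x,X(w))w$. For a small $\delta$ independent of $x$, the map $w\mapsto\exp_xv(w)$ parametrizes a piece of $Gx$ by the ball $|w|\le\delta r$. Let $j(w)$ be its volume density. The functions $w\mapsto v(rw)/r$ and $w\mapsto j(rw)$ are bounded in $C^\infty(\{|w|\le\delta\})$, uniformly in $x$.

This piece contains $Gx\cap B(x,\delta'r)$ for some $\delta'>0$ independent of $x$. Indeed, if $\dist(gx,x)\le\delta'r$, then $\dist(g,G_x)\le\delta'$. Hence $gx=\exp(X)x$ with $X$ orthogonal to $\g_x$ and $|X|\le\delta'$, and the formula above gives $|\widetilde X_x|\le2\delta'r$. By Lemma \ref{lem:geom}(i), the rest of the orbit contributes $O((h/r)^2)$ to $F(x)$. Substituting $w=hu$, we obtain
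\begin{equation}\label{eq:F}
F(x)=(2\pi)^{n-\kappa}\int_{|u|\le\delta r/h}\phi_x\big(\exp(hX(u))x\big)\,\check a_x\big(v(hu)/h\big)\,j(hu)\,du+O\big((h/r)^2\big).
\end{equation}

Suppose that $h\lambda_\chi\to\mu$. By Theorem \ref{thm:spherical}, the integrand tends to $\check a_x(u)\int e^{-i\eta_x(u)}\,d\gamma_{\mu,x}(\eta)$. By Fourier inversion on $T_x(Gx)$, $F(x)$ tends to the two inner integrals in \eqref{eq:nu}. Dominated convergence gives (ii).

For (iii), note that transposition with respect to $\int uv\,dM$ exchanges $T_\chi$ and $T_{\bar\chi}$, and replaces $a(x,\xi)$ by $a(x,-\xi)$. Both $\tau^+$ and $\nu_0$ are unchanged by this, so we may assume that $a$ is even in $\xi$. Then $\check a_x$ is even. Put $\eps=h\langle\lambda_\chi\rangle/r$ and suppose $\eps\le1$. Taylor's formula gives
\begin{align*}
\phi_x\big(\exp(hX(u))x\big)&=1+\phi_1(u)+O(\eps^2|u|^2),\\
j(hu)&=1+j_1(u)+O(\eps^2|u|^2),\\
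v(hu)/h&=u+v_2(u)+O(\eps^2|u|^3).
\end{align*}
Here $\phi_1,j_1$ are linear and $v_2$ is quadratic, all with coefficients $O(\eps)$. So the integrand in \eqref{eq:F} equals
\[
\check a_x(u)+\big[(\phi_1(u)+j_1(u))\,\check a_x(u)+d\check a_x(u)\,v_2(u)\big]+O\big(\eps^2\langle u\rangle^{-n}\big).
\]
The bracket is odd in $u$ and integrates to zero. Therefore, for all values of $\eps$,
\[
\Big|F(x)-\int_{N_x^*}a(x,\xi)\,d\xi\Big|\le C\min\{1,\eps^2\}.
\]
By Lemma \ref{lem:geom}(ii) and a dyadic decomposition in $r$, the integral of the right-hand side against $dM/\vol(Gx)$ is $O(h\langle\lambda_\chi\rangle)$. The same holds for $\bar\chi$.
\end{proof}

If $Q\in\Psi^c$, then $Q=Q\tilde f(P)+O(h^\infty)$ for some non-negative $\tilde f\in C_c^\infty(\R)$. Computing the trace in the basis $\{u_j\}$ and using (i), we get
\begin{equation}\label{eq:opnorm}
|\tau(QF(P))|\le C\|QT_\chi\|+O(h^\infty)\qquad\text{for all functions }F\text{ with }|F|\le1.
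\end{equation}

Let $\mathcal U\subset T^*M$ be the set of points at which $H_p$ is not tangent to the orbit. For $z\in\mathcal U$, the component of $H_p(z)$ normal to the orbit is non-zero and fixed by $G_z$. The corresponding linear function on a slice extends to an invariant function, which we cut off. Thus
\begin{equation}\label{eq:conjugate}
z\in\mathcal U\iff H_pb(z)\ne0\text{ for some real invariant }b\in C_c^\infty(T^*M).
\end{equation}
In particular $\mathcal U$ is open.

\begin{cor}\label{cor:liouville}
If $\Omega_\mu\ne\emptyset$, then $\nu_\mu$ projects to a positive multiple of the Liouville measure of $\Omega_{\mu,\reg}/G$. Let $c$ be $\mu$-regular. Then, near $p=c$, we have $\nu_\mu=\int\nu_{\mu,E}\,dE$, where $\nu_{\mu,E}$ is the invariant lift of the corresponding hypersurface measure on $\widetilde\Sigma_{\mu,E}$. These measures are finite, $E\mapsto\int a\,d\nu_{\mu,E}$ is smooth for $a\in C^\infty(T^*M)$, and $\supp\nu_{\mu,c}=\Sigma_{\mu,c}$.
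\end{cor}

\begin{proof}
By Lemma \ref{lem:strata} and Theorem \ref{thm:spherical}, there are $\chi\in\widehat G'$ with $h\lambda_\chi\to\mu$. For invariant $a,b\in C_c^\infty(T^*M)$ we have $\tau(\frac ih[\Op(a),\Op(b)])=0$, so $\int\{a,b\}\,d\nu_\mu=0$. The first claim follows from Lemma \ref{lem:strata} and \eqref{eq:unique}.

By \eqref{eq:conjugate} there is a vector field $Y=\sum\theta_iH_{b_i}$, with invariant $\theta_i,b_i\in C_c^\infty(T^*M)$, such that $Yp=1$ near $\Sigma_{\mu,c}$. Its flow $\psi_t$ is equivariant and preserves $\Omega_{\mu,\reg}$. Its divergence with respect to $\nu_\mu$ is $\sum H_{b_i}\theta_i$, a smooth function on $T^*M$. Hence $\widetilde\Sigma_{\mu,c}$ is a smooth hypersurface, and for small $t$
\[
\int a\,d\nu_{\mu,c+t}=\int(a\circ\psi_t)\,j_t\,d\nu_{\mu,c},
\]
with $j_t>0$ smooth on $\R\times T^*M$. Since $\nu_\mu$ is finite on compact sets and has support $\Omega_\mu$, the remaining claims follow.
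\end{proof}

Thus $\omega_{\mu,c}$ is the normalization of $\nu_{\mu,c}$.

\begin{lem}\label{lem:local}
For every compact $\mathcal K'\subset T^*M\setminus\Omega_\mu$ there is $\delta>0$ with the following property. If $Q\in\Psi^c$ and $\WF(Q)\subset\mathcal K'$, then $\|QT_\chi\|=O(h^\infty)$ uniformly for $|h\lambda_\chi-\mu|\le\delta$.
\end{lem}

\begin{proof}
The $G$-invariant polynomials on $\g^*$ are finitely generated and separate orbits. So there is an invariant polynomial $q$ with zero set $\Oc_\mu$. Substituting $\frac hi\,dL(X)$ in its symmetrization gives a semiclassical differential operator $\widehat q$ with principal symbol $q\circ\Jbb$. By Lemma \ref{lem:toeplitz}, it acts on $L^2_\chi(M)$ as a scalar $z=q(h\lambda_\chi)+O(h)$. For small $\delta$ and $h$, the operator $\widehat q-z$ is uniformly elliptic on $\mathcal K'$. Hence $Q=E(\widehat q-z)+O(h^\infty)$ for some compactly microlocalized $E$, while $(\widehat q-z)T_\chi=0$.
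\end{proof}

\subsection{Small times}
The next proposition lets us avoid any analysis of oscillatory integrals near singular orbits.

\begin{prop}\label{prop:normal}
For every compact $\mathcal K\subset\mathcal U$ there is $t_0>0$ with the following property. Let $Q\in\Psi^c$ with $\WF(Q)\subset\mathcal K$, and let $N\ge0$ be an integer. Then there is a bounded family $Q_N(t)\in\Psi^c$, $|t|\le t_0$, with $\WF(Q_N(t))\subset\mathcal K$ and principal symbols $q_N(t)$ smooth in $t$, such that
\[
s^N\,\tau\big(Qe^{isP}\big)=\tau\big(Q_N(hs)\,e^{isP}\big)+O(h^\infty)
\]
uniformly for $|s|\le t_0/h$ and $\chi\in\widehat G'$. The family does not depend on $\chi$.
\end{prop}

\begin{proof}
By \eqref{eq:conjugate} and a partition of unity, we may assume that $H_pb\ne0$ on $\mathcal K$ for one invariant function $b$. Put $B=\Op(b)$ and $U(t)=e^{itP/h}$. Then
\[
U(t)BU(-t)-B=tD(t),\qquad D(t)=\int_0^1U(\theta t)\,\frac ih[P,B]\,U(-\theta t)\,d\theta.
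\]
By Egorov's theorem, $D(t)$ is a bounded family in $\Psi^c$ with principal symbol $\int_0^1(H_pb)\circ\varphi_{\theta t}\,d\theta$. It is elliptic on $\mathcal K$ for $|t|\le t_0$, if $t_0$ is small. So $Q=E(t)D(t)+O(h^\infty)$ for a bounded family $E(t)\in\Psi^c$ with wavefront set in $\mathcal K$. Since $B$ commutes with $T_\chi$,
\[
t\,\tau\big(E(t)D(t)U(t)\big)=\tau\big(E(t)\,[U(t),B]\big)=\tau\big([B,E(t)]\,U(t)\big).
\]
With $t=hs$, this is the claim for $N=1$, with $Q_1(t)=h^{-1}[B,E(t)]$. Repeating the argument for $Q_1(t)$, at the same value of $t$, gives the general case.
\end{proof}

From now on, $c$ is $\mu$-regular. Fix $f\in C_c^\infty(\R,[0,1])$, equal to $1$ near $c$, with support so small that $\Omega_\mu\cap p^{-1}(\supp f)\subset\mathcal U$. A fixed microlocal cutoff splits, for every $A\in\Psi^0$,
\begin{equation}\label{eq:split}
Af(P)=Q+Q',\qquad\WF(Q)\subset\mathcal K\subset\mathcal U,\quad\WF(Q')\subset\mathcal K'\subset T^*M\setminus\Omega_\mu,
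\end{equation}
with compact sets $\mathcal K,\mathcal K'$. Proposition \ref{prop:normal}, Lemma \ref{lem:local} and \eqref{eq:opnorm} give
\begin{equation}\label{eq:decay}
\big|\tau\big(Af(P)e^{isP}\big)\big|\le C_N\langle s\rangle^{-N}\qquad\text{for }|s|\le t_0/h,\quad|h\lambda_\chi-\mu|\le\delta.
\end{equation}

Let $\Sc_T$ be the space of Schwartz functions whose Fourier transform is supported in $[-T,T]$, and write $\rho_h(y)=h^{-1}\rho(y/h)$. For $\rho\in\Sc_T$,
\begin{equation}\label{eq:fourier}
\tau\big(Af(P)\rho_h(P-E)\big)=\frac1{2\pi}\int\widehat\rho(hs)\,e^{-isE}\,\tau\big(Af(P)e^{isP}\big)\,ds.
\end{equation}
Let $\rho\in\Sc_{t_0}$. By \eqref{eq:decay}, this expression is bounded uniformly in $E\in\R$. For fixed $s$ we can apply Proposition \ref{prop:trace}(ii) to $Af(P)e^{isP}\in\Psi^c$. Dominated convergence, Corollary \ref{cor:liouville} and Fourier inversion then give
\begin{equation}\label{eq:smooth}
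\tau\big(Af(P)\rho_h(P-E)\big)\longrightarrow\widehat\rho(0)\int a\,d\nu_{\mu,c}\qquad\text{as }h\to0,\ E\to c,\ h\lambda_\chi\to\mu.
\end{equation}

Every bounded, rapidly decreasing function has a majorant in $\Sc_{t_0}$. One may take a weighted sum of integer translates of an element of $\Sc_{t_0}$ that majorizes $\one_{[0,1]}$. Fix $\rho,\rho'\in\Sc_{t_0}$ with $\int\rho=1$ and $\rho'(y)\ge\int_{|y'|\ge|y|}|\rho(y')|\,dy'$. For a bounded interval $I$ and $\eps>0$ we have $|\one_I-\one_I*\rho_\eps|\le\eps\sum_{e\in\partial I}\rho'_\eps(\cdot-e)$. Therefore
\begin{equation}\label{eq:tauber}
\Big|\tau\big(Af(P)\one_I(P)\big)-\int_I\tau\big(Af(P)\rho_\eps(P-E)\big)\,dE\Big|\le\eps\,\|A\|\sum_{e\in\partial I}\tau\big(f(P)\rho'_\eps(P-e)\big).
\end{equation}

\subsection{Short windows}
We call the reduced flow \emph{aperiodic} if its periodic points form a null set in $\widetilde\Sigma_{\mu,c}$.

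\begin{thm}[{\bf Equivariant Weyl law in short windows}]\label{thm:window}
Let $c$ be $\mu$-regular, let $\chi=\chi(h)\in\widehat G'$ satisfy $h\lambda_\chi\to\mu$, and let $I_h$ be intervals whose endpoints tend to $c$. Suppose either that $|I_h|/h\to\infty$, or that the reduced flow is aperiodic and $\liminf|I_h|/h>0$. Then, for all $A\in\Psi^0$,
\[
\frac{(2\pi h)^{n-\kappa}}{d_\chi m_\chi|I_h|}\sum_{j\in J^\chi(h)}\langle Au_j,u_j\rangle\longrightarrow\int a\,d\nu_{\mu,c}.
\]
\end{thm}

\begin{proof}
In the first case, use \eqref{eq:tauber} with $\eps=h$, divide by $|I_h|$, and apply \eqref{eq:smooth}.

In the second case, we claim that \eqref{eq:smooth} holds for all $\rho\in\Sc_T$ and all $T$. Granting this, use \eqref{eq:tauber} with $\eps=h/T$. After division by $|I_h|$, the upper limit of the right-hand side is at most $C/T$, with $C$ independent of $T$. Letting $T\to\infty$ proves the theorem.

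To prove the claim, it suffices to show that the limit in \eqref{eq:smooth} is zero when $\widehat\rho$ is supported in $\mathcal T=\{t_0/2\le|t|\le T\}$. The set
\[
\Gamma=\{z\in\Sigma_{\mu,c}:\varphi_t(z)\in Gz\text{ for some }t\in\mathcal T\}
\]
is compact and $\nu_{\mu,c}$-null. Choose a real $w\in C_c^\infty(T^*M)$, equal to $1$ near $\Gamma$, with $\int w^2\,d\nu_{\mu,c}$ arbitrarily small, and put $W=\Op(w)$. Let $\rho''\in\Sc_{t_0}$ majorize $|\rho|$. By the Cauchy--Schwarz inequality,
\[
\big|\tau\big(AWf(P)\rho_h(P-E)\big)\big|^2\le\|A\|^2\,\tau\big(f(P)\rho''_h(P-E)\big)\,\tau\big(W^*Wf(P)\rho''_h(P-E)\big).
\]
By \eqref{eq:smooth} for $\rho''$, the upper limit is at most $C\int w^2\,d\nu_{\mu,c}$.

The wavefront set of $A(1-W)f(P)$ avoids $\Gamma$. So this operator is a finite sum of operators $Q\in\Psi^c$ of three kinds.
\begin{itemize}
\item $\WF(Q)$ avoids $\Omega_\mu$. Then $Q$ contributes $O(h^\infty)$, by Lemma \ref{lem:local} and \eqref{eq:opnorm}.
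\item $\WF(Q)$ avoids $p^{-1}(c)$. Then $Q\rho_h(P-E)=O(h^\infty)$, since $\rho$ decreases rapidly.
\item $\WF(Q)$ lies in an invariant open set $O$ with $\varphi_t(O)\cap O=\emptyset$ for $t\in\mathcal T$.
\end{itemize}
In the last case let $B=\Op(b)$, with $b\in C_c^\infty(O)$ invariant and equal to $1$ near $\WF(Q)$. Modulo $O(h^\infty)$ we have $\tau(QU(t))=\tau(BQU(t))=\tau(QU(t)B)$. By Egorov's theorem this is $O(h^\infty)$, uniformly for $t\in\mathcal T$. So $Q$ contributes $O(h^\infty)$ to \eqref{eq:fourier}, and the claim follows.
\end{proof}

\subsection{The counting function}

\begin{thm}[{\bf Sharp equivariant Weyl law}]\label{thm:count}
If $c$ is a regular value of $p$, then uniformly in $h\in(0,1]$ and $\chi\in\widehat G'$
\[
\tau_\chi\big(\one_{(-\infty,c]}(P)\big)=\nu_0(\{p\le c\})+O(h\langle\lambda_\chi\rangle).
\]
\end{thm}

\begin{proof}
We may assume $c>\min V$, so that $c$ is $0$-regular. Put $\eps=h\langle\lambda_\chi\rangle$. By Proposition \ref{prop:trace}(i) the left-hand side is bounded, so we may also assume that $\eps$ is small. Complex conjugation commutes with $P$. Hence $\tau_\chi=\tau^+$ on functions of $P$.

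Consider the continuous bilinear forms
\[
(q,F)\longmapsto\eps^{-1}\Big(\tau^+\big(\Op(q)F(P)\big)-\int q\cdot F\circ p\,d\nu_0\Big),
\]
indexed by $h$ and $\chi$, on the Fr\'echet spaces of smooth functions supported in fixed compact subsets of $T^*M$ and of $\R$. They are pointwise bounded by Proposition \ref{prop:trace}(iii). By the uniform boundedness principle, they are bounded by $C\|q\|_{C^k}\|F\|_{C^k}$ for some $C$ and $k$ that depend only on the compact sets.

Write $f(P)=Q+Q'$ as in \eqref{eq:split}, with $\mu=0$, and take $F(E)=\tilde f(E)e^{isE}$, where $\tilde f=1$ near $p(\mathcal K)$. By \eqref{eq:opnorm}, replacing $Q_N(hs)$ by $\Op(q_N(hs))$ costs $O(h)$. Also $q_N(hs)=q_N(0)+O(h|s|)$. So Proposition \ref{prop:normal} gives, for $|s|\le t_0/h$,
\[
s^N\tau\big(f(P)e^{isP}\big)=\int q_N(0)\,e^{isp}\,d\nu_0+O_N\big(\eps\langle s\rangle^{k+1}\big).
\]
The point is that $k$ does not depend on $N$. Let $\Phi(s)=\int f(p)e^{isp}\,d\nu_0$. Taking $\chi$ trivial and $h\to0$ shows that the integral on the right equals $s^N\Phi(s)$. Using $N=0$ and $N=k+3$, we find
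\[
\tau\big(f(P)e^{isP}\big)=\Phi(s)+O\big(\eps\langle s\rangle^{-2}\big)\qquad(|s|\le t_0/h).
\]
By Corollary \ref{cor:liouville}, $\Phi$ is a Schwartz function. Since $\widehat\rho(hs)=1+O(h|s|)$, formula \eqref{eq:fourier} gives
\[
\tau\big(f(P)\rho_h(P-E)\big)=f(E)\,\nu_{0,E}(T^*M)+O(\eps)
\]
uniformly in $E$. Now apply \eqref{eq:tauber} at scale $h$, with $A=\mathrm{Id}$ and $I=[c',c]$, where $c'<\min\supp f$. This yields
\[
\tau\big((f\one_{(-\infty,c]})(P)\big)=\int_{\{p\le c\}}f(p)\,d\nu_0+O(\eps).
\]
On $[\min V,\infty)$, the function $(1-f)\one_{(-\infty,c]}$ agrees with an element of $C_c^\infty(\R)$. Proposition \ref{prop:trace}(iii) applies to it, and adding the two contributions finishes the proof.
\end{proof}

\section{Equivariant quantum ergodicity}

In this section we assume the hypotheses of Result \ref{res:1}, and write $\Sigma=\Sigma_{\mu,c}$ and $\omega=\omega_{\mu,c}$. Consider a sequence of eigenfunctions $u_j(h)$ with $j\in J^\chi(h)$, $\chi\in\Wh$ and $h\to0$. Each of its semiclassical measures is a $\varphi_t$-invariant probability measure on $p^{-1}(c)$. By Lemma \ref{lem:local}, it is supported on $\Sigma$.

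\begin{thm}[{\bf Integrated equivariant quantum ergodicity}]\label{thm:variance}
Let $A\in\Psi^0$. Suppose that $a$ is invariant, or that $\varphi_t$ is ergodic with respect to $\omega$. Then
\[
\max_{\chi\in\Wh}\ \frac1{\#J^\chi(h)}\sum_{j\in J^\chi(h)}\Big|\langle Au_j,u_j\rangle-\int a\,d\omega\Big|^2\longrightarrow0,
\]
where an empty average is zero. If the reduced flow is not aperiodic, then the individual terms tend to zero, uniformly in $\chi$ and $j$.
\end{thm}

\begin{proof}
We may assume $\int a\,d\omega=0$. Suppose first that the reduced flow is aperiodic. Choose $\chi=\chi(h)$ attaining the maximum, so that $h\lambda_\chi\to\mu$. The operator
\[
A_T=\frac1T\int_0^TU(t)\,Af(P)\,U(-t)\,dt
\]
lies in $\Psi^c$, and its principal symbol on $\Sigma$ is $a_T=\frac1T\int_0^Ta\circ\varphi_t\,dt$. For small $h$ and $j\in J^\chi(h)$,
\[
|\langle Au_j,u_j\rangle|^2=|\langle A_Tu_j,u_j\rangle|^2\le\langle A_T^*A_Tu_j,u_j\rangle.
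\]
Apply Theorem \ref{thm:window} to $A_T^*A_T$ and to the identity. The upper limit of the average is then at most $\int|a_T|^2\,d\omega$. This tends to zero as $T\to\infty$, by the mean ergodic theorem. If $a$ is invariant, that theorem is applied to the reduced flow.

Suppose now that the periodic points have positive measure. The reduced flow is ergodic and $\supp\omega=\Sigma$, so almost every orbit is dense in $\Sigma/G$. Hence some periodic orbit is dense, and $\Sigma/G$ equals this orbit. It carries only one invariant probability measure. Thus every semiclassical measure agrees with $\omega$ on invariant functions, which settles the case of invariant $a$.

Moreover, $\R\times G$ now acts transitively on $\Sigma$. If $\varphi_t$ is ergodic, the orbit of some point is equidistributed with respect to $\omega$. By transitivity this holds for every point. So $\omega$ is the only invariant probability measure on $\Sigma$, and every semiclassical measure equals $\omega$.
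\end{proof}

\begin{thm}[{\bf Equivariant quantum ergodicity}]\label{thm:QE}
The assertions of Result \ref{res:1} hold. If the reduced flow is not aperiodic, one can take $\Lambda^\chi(h)=J^\chi(h)$.
\end{thm}

\begin{proof}
Choose invariant $a_1,a_2,\ldots\in C_c^\infty(T^*M)$ whose restrictions are dense in $C(\Sigma)^G$. In case (c), drop invariance and choose them dense in $C(\Sigma)$. Put
\[
e_j(h)=\sum_k2^{-k}\min\Big\{1,\ \Big|\langle\Op(a_k)u_j,u_j\rangle-\int a_k\,d\omega\Big|\Big\}.
\]
By Theorem \ref{thm:variance} there are $\eps(h)>0$, tending to zero, that bound the mean of $e_j(h)$ over $J^\chi(h)$ for all $\chi\in\Wh$. Let
\[
\Lambda^\chi(h)=\{j\in J^\chi(h):e_j(h)\le\sqrt{\eps(h)}\}.
\]
Then $\#\Lambda^\chi(h)\ge(1-\sqrt{\eps(h)})\,\#J^\chi(h)$. If the reduced flow is not aperiodic, all $e_j(h)$ tend to zero uniformly, and we take $\Lambda^\chi(h)=J^\chi(h)$ instead.

Every semiclassical measure of a sequence chosen from the sets $\Lambda^\chi(h)$ agrees with $\omega$ on all $a_k$. It therefore agrees with $\omega$ on invariant functions, and it equals $\omega$ in case (c). This proves the convergence of $\langle Au_j,u_j\rangle$ in cases (a) and (c), uniformly in $\chi$ and $j$. The operator $\int_GL_g^{-1}AL_g\,dg\in\Psi^0$ has the invariant symbol $\int_Ga\circ g\,dg$, whose $\omega$-integral equals that of $a$. Applying (a) to it gives \eqref{eq:main}. In case (b) we have $L_gu_j=\chi(g)u_j$, so the integrand in \eqref{eq:main} is constant.
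\end{proof}

\section{Applications}

\subsection{The Laplace--Beltrami operator}
Let $V=0$, and write $-\Delta u_j=t_j^2u_j$ with $t_j\ge0$. By \eqref{eq:nu}, the projection of $\omega_{0,1}$ to $M$ is the normalization $\overline\omega$ of $dM/\vol(Gx)$. Taking $h=1/k$ in Theorem \ref{thm:QE} gives the following.

\begin{cor}
Assume that the reduced geodesic flow at momentum zero is ergodic, and let $0\le R(k)=o(k)$. Among the $u_j$ with $k\le t_j<k+1$ and $|\lambda_{\chi_j}|\le R(k)$, one can discard a proportion tending to zero as $k\to\infty$ so that the remaining ones satisfy
\[
\Big(\int_G|u_j(gx)|^2\,dg\Big)\,dM(x)\longrightarrow\overline\omega\qquad\text{weakly}.
\]
\end{cor}

If $M/G$ is an interval, the reduced flow is a single periodic orbit, and nothing needs to be discarded. On a surface of revolution diffeomorphic to $S^2$, we thus have equivariant quantum unique ergodicity for all families with $|\lambda_{\chi_j}|=o(t_j)$. This answers the question on growing families at the end of \cite[Section 1.5]{KR2}.

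On the round sphere, the number of spherical harmonics $Y_{l,m}$ with a given $m$ and $h^2l(l+1)\le1$ is $h^{-1}-|m|+O(1)$ for $|m|\le h^{-1}$. The main term in Result \ref{res:2} is $h^{-1}$. So its remainder is sharp, both in $h$ and in the weight.

\subsection{Non-invariant observables}\label{sec:nonabelian}
Let $N$ be a closed hyperbolic surface, and let $G=\mathrm{SU}(2)$ act by left multiplication on $M=N\times\mathrm{SU}(2)$, equipped with the product of the hyperbolic metric and a bi-invariant metric. Take $V=0$. The reduced flow at momentum zero is the geodesic flow of $N$, which is ergodic.

Let $\chi$ be the standard representation, and let $\{v_j\}$ be an orthonormal eigenbasis of $L^2(N)$. The functions $u=\sqrt2\,v_j(y)\,g_{ab}$, with $a,b\in\{1,2\}$, form an orthonormal eigenbasis of $L^2_\chi(M)$. Let $A$ be multiplication by $|g_{11}|^2$. This function is uniformly distributed on $[0,1]$, and $|g_{22}|^2=|g_{11}|^2=1-|g_{12}|^2=1-|g_{21}|^2$. Hence
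\[
\langle Au,u\rangle\in\{\tfrac13,\tfrac23\}\quad\text{for every basis element},\qquad\text{whereas}\qquad\int|g_{11}|^2\,d\omega_{0,1}=\tfrac12.
\]
So the average over $G$ in \eqref{eq:main} is necessary in general.

Since $d_\chi m_\chi=4$ is constant here, the example also contradicts \cite[Result 1]{KR2} as stated for non-invariant symbols. In the proof of \cite[Theorem 4.1]{KR2}, the $G$-average of the squared modulus of a symbol is replaced by the squared modulus of its $G$-average. That step is valid for invariant symbols, but not in general.

\subsection{Windows shorter than $h$}
The example below combines a horocycle flow that is ergodic, but not uniquely ergodic, with Landau levels at nearby energies. For the corresponding spectral picture on hyperbolic surfaces, see Charles and Lefeuvre \cite{ChL}.

Let $Y$ be a compact quotient of the complex hyperbolic plane, with holomorphic sectional curvature $-1$, that contains a closed immersed totally geodesic complex curve $\mathcal C$. For instance, take a torsion-free arithmetic lattice defined by the Hermitian form $|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2$ over $\mathbb Q(\sqrt2,i)$, and the curve $z_1=0$. Fix a non-constant smooth function $W:Y\to[\frac12,1]$ with $W=1$ on $\mathcal C$.

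Let $S$ be the unit circle bundle of the canonical bundle $K_Y$, with connection form $\alpha$. The curvature of $K_Y$ is $\frac32$ times the K\"ahler form. Set
\[
M=S\times S^1,\qquad g_M=g_Y+\alpha^2+W^{-1}d\theta^2,\qquad V=0,\qquad G=S^1\times S^1,
\]
and take $\mu=(\frac23,0)$ and $c=\frac{13}9$. The reduced system is the magnetic flow on $T^*Y$ of the K\"ahler form, with Hamiltonian $|\xi|^2+\frac49$. Its trajectories are the curves of geodesic curvature $1/|\xi|$ in complex geodesics \cite{Ad}. At energy $c$ we have $|\xi|=1$, so $c$ is $\mu$-regular and the trajectories are horocycles. The reduced flow is then induced by a unipotent one-parameter subgroup of $\mathrm{SU}(2,1)$. It is ergodic by Moore's theorem \cite{Mo}, which states that a non-compact closed subgroup of a connected simple Lie group with finite center acts ergodically on every lattice quotient. Note that $\int W\,d\omega_{\mu,c}<1$.

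\begin{thm}\label{thm:sharp}
Let $0<\ell(h)=o(h)$. There are a sequence $h\to0$ and characters $\chi=\chi(h)$ with $h\lambda_\chi\to\mu$ such that, for $I_h=[c,c+\ell(h)]$, the sets $J^\chi(h)$ are non-empty and
\[
\min_{j\in J^\chi(h)}\langle Wu_j,u_j\rangle\longrightarrow1.
\]
\end{thm}

\begin{proof}
Let $k$ be a large even integer, and put $b=3k/2$ and $h=1/b$. We first locate the low eigenvalues of $\nabla^*\nabla$ on $K_Y^k$, by a ladder argument of the kind used in \cite{EP}. Let $\nabla^*\nabla u=\Lambda u$ with $u\ne0$, and let $u^{(j)}=(\nabla^{0,1})^ju$, which is a symmetric tensor. In a unitary frame, $[\nabla_\beta,\nabla_{\bar\gamma}]$ acts on sections of $K_Y^k$ as $b\,\delta_{\beta\gamma}$. On $(0,1)$-forms it acts by $t_{\bar\sigma}\mapsto-\frac12(\delta_{\beta\gamma}t_{\bar\sigma}+\delta_{\beta\sigma}t_{\bar\gamma})$. Commuting one derivative at a time gives
\[
2(\nabla^{0,1})^*u^{(j+1)}=(\Lambda-\Lambda_j)\,u^{(j)},\qquad\Lambda_0=2b,\quad\Lambda_j-\Lambda_{j-1}=2b-1-2j.
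\]
Thus $\Lambda_j=b^2+1-(b-1-j)^2$ and $2\|u^{(j+1)}\|^2=(\Lambda-\Lambda_j)\|u^{(j)}\|^2$. If $\Lambda<b^2+1$, then $u^{(b-1)}=0$, so $\Lambda$ is one of the $\Lambda_j$. Consequently, all eigenvalues below $1$ of
\[
P_0=h^2(\nabla^*\nabla-1)
\]
have the form $1-h^2i^2$ with $i\in\N$.

Next we use Weinstein's averaging method \cite{We}. The semiclassical calculus applies to the bundles $K_Y^k$, with the magnetic flow in place of the geodesic flow; see \cite[Section 3]{ChL}. Fix $f\in C_c^\infty((0,1),[0,1])$ that attains the value $1$, and $q\in C_c^\infty(\R,\R)$ with $q(E)=\sqrt{1-E}$ on $\supp f$. If $\Pi_E$ denote the eigenprojections of $P_0$, then
\[
\frac1{2\pi}\int_0^{2\pi}e^{itq(P_0)/h}f(P_0)Wf(P_0)e^{-itq(P_0)/h}\,dt=\sum_Ef(E)^2\,\Pi_EW\Pi_E.
\]
Trajectories tangent to $\mathcal C$ stay in $\mathcal C$. So, by Egorov's theorem, the principal symbol of the left-hand side attains the value $1$, and its norm is at least $1-o(1)$. Hence there are eigenvalues $E_h\in\supp f$ and unit eigenvectors $v$ with $\langle Wv,v\rangle\to1$. It follows that $\|(1-W)v\|\to0$. Also, $E_h$ is at distance at least $c_fh$ from the rest of the spectrum of $P_0$, for some $c_f>0$.

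Choose integers $l=l(h)$ such that $\eps=h^2l^2$ satisfies
\[
\eps=o(h),\qquad h^2+\sup_{t\le2h}\ell(t)=o(\eps).
\]
The isotypic component of weight $(k,l)$ is identified with the sections of $K_Y^k$. After conjugation by $W^{-1/4}$, the operator $-\Delta$ acts on it as $\nabla^*\nabla+k^2+l^2W+W_0$, with a smooth function $W_0$ independent of $k$ and $l$. Thus
\[
P(h)-\tfrac49=P_0+\eps W+O(h^2)
\]
on this component. Using $v$ as a quasimode, we find an eigenvalue $E'=\frac49+E_h+\eps+o(\eps)$ of $P(h)$.

Let $u$ be any normalized eigenfunction in this component with eigenvalue $E'+o(\eps)$. Then $\|(P_0-E_h)u\|=O(\eps)$. By the spectral gap,
\[
|\langle(P_0-E_h)u,u\rangle|\le\frac{\|(P_0-E_h)u\|^2}{c_fh}=o(\eps).
\]
Pairing the eigenvalue equation with $u$ gives $\eps\langle Wu,u\rangle=\eps+o(\eps)$, that is, $\langle Wu,u\rangle\to1$.

Finally, let $\supp f$ approach $1$, and take a diagonal sequence along which $E'\to c$ and the preceding estimates persist. Put $h'=h\sqrt{c/E'}$, so that $h'/h\to1$ and $h'(k,l)\to\mu$. Since $P(h')=(h'/h)^2P(h)$, the number $c$ is an eigenvalue of $P(h')$ in our component. The window $[c,c+\ell(h')]$ for $P(h')$ corresponds to a window $[E',E'+o(\eps)]$ for $P(h)$. The sequence $h'$ therefore has the required properties.
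\end{proof}

\end{document}
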